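\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uad}{u_{\mathrm{ad}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Mixing in Reaction-Diffusion Systems:\\ Logarithmic Drift and Complete Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

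\begin{document}
\maketitle

\begin{abstract}
Two translates of a spectrally stable wave train are known to mix through a self-similar Burgers front, up to an error $O(t^{-1/2+\sigma})$. We determine this error exactly, for phase offsets of any size and integrable tails. The front drifts by $\mu\log t$ relative to the group velocity, with $\mu$ given explicitly by the offset and the dispersion relations. The rate of mixing is therefore exactly $t^{-1/2}\log t$ for every nonzero offset, unless a single invariant of the wave train vanishes. We then show that every mixing solution, with no smallness assumed of its data, has an expansion in powers of $t^{-1/2}$ and $\log t$ with one order for each finite moment of its tails. Each order carries one free constant, and every real sequence of constants is realized by a solution.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the reaction-diffusion system
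\begin{equation}\label{RD}
\p_t u=D\p_x^2u+f(u),\qquad x\in\R,\quad t\ge0,\quad u\in\R^d,
\end{equation}
with $D$ symmetric and positive definite and $f\in C^\infty$. Suppose that \eqref{RD} has a spectrally stable wave train $u_0(k_0x-\omega_0t)$. We join two of its translates by taking
\begin{equation}\label{data}
u(0,x)=u_0(k_0x+\phi_0(x))+v_0(x),\qquad \phi_0(x)\to\phi_\pm,\quad v_0(x)\to0\quad\text{as }x\to\pm\infty,
\end{equation}
with $\phi_0\in C^1$ and $v_0$ continuous. The number $\phi_d=\phi_+-\phi_-$ is the phase offset.

For small offsets, Sandstede, Scheel, Schneider and Uecker \cite{SSSU} and Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ1,JNRZ2} proved convergence to a wave train modulated by a self-similar front, at the rate $t^{-1/2+\sigma}$ for every $\sigma>0$. Iyer and Sandstede \cite{IS} obtained this rate for large offsets. They assume that the nonlinear dispersion relation has $\omega''\ne0$, that $\phi_0'$ and $v_0$ lie in the weighted space $H^2(2)$, and that $\phi_0$ varies slowly. Alexopoulos and de Rijk \cite{AdR} proved stability for all bounded $\phi_0$ of sufficiently small slope, without localization and hence without convergence to a front. For phases with integrable tails and $\phi_0''\in L^2$ they expect the rate $t^{-1/2}(\log t)^2$, and they leave its proof for future work \cite[\S1.1]{AdR}.

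We show that for integrable tails the true rate is $t^{-1/2}\log t$, and we compute the constant. We then describe all the behaviors that a mixing solution with rapidly decaying tails can have, up to errors smaller than every power of $t$.

\subsection{Main Results}

Wave trains are nonconstant $2\pi$-periodic solutions of
\begin{equation}\label{profile}
k^2Du''+\omega u'+f(u)=0 .
\end{equation}
Their stability is governed by the Bloch operators
\[
L(\xi;k)=D(k\p_\theta+i\xi)^2+\omega(\p_\theta+i\xi/k)+f'(u_0)
\]
on $L^2_{per}(0,2\pi)$, where we use the inner product $\jb{g_1,g_2}=\frac1{2\pi}\int_0^{2\pi}\bar g_1\cdot g_2$. Our hypothesis is that of \cite{SSSU,IS}.

\begin{hypothesis}\label{hyp}
Equation \eqref{profile} has a wave train $u_0$ for some $k_0>0$ and $\omega_0\in\R$. For $|\xi|\le k_0/2$ the spectrum of $L(\xi;k_0)$ lies in $\{\operatorname{Re}\lambda<0\}$, except for an algebraically simple eigenvalue $0$ at $\xi=0$. The continuation $\lambda(\xi)$ of this eigenvalue satisfies $\lambda''(0)<0$.
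\end{hypothesis}

We recall the standard consequences from \cite[\S4.2]{DSSS} and \cite[\S2.1]{SSSU}. Let $\uad$ span the kernel of $L(0;k_0)^*$, with $\jb{\uad,u_0'}=1$. For $k$ near $k_0$ there is a smooth family of wave trains $u_0(\cdot;k)$ with frequencies $\omega(k)$, which we normalize by $\jb{\uad,u_0(\cdot;k)-u_0}=0$. The critical eigenvalue is
\begin{equation}\label{disp}
\lambda(\xi;k)=\Big(\frac{\omega(k)}k-\omega'(k)\Big)i\xi+\alpha(k)(i\xi)^2+\nu(k)(i\xi)^3+O(\xi^4),
\end{equation}
with real coefficients and $\alpha>0$. At $k=k_0$, the eigenfunction normalized by $\jb{\uad,p(\xi)}=1$ is $p(\xi)=u_0'+i\xi\p_ku_0+O(\xi^2)$. Evaluating all functions of $k$ at $k_0$, we set
\[
c_g=\omega',\qquad \beta=-\tfrac12\omega'',\qquad b=\frac\beta\alpha,\qquad \theta=k_0x-\omega_0t,\qquad z=\frac{x-c_gt}{\sqrt t}.
\]
Let
\[
\psi_1(z)=(4\pi\alpha)^{-1/2}e^{-z^2/4\alpha},\qquad \psi_n=\p_z^{n-1}\psi_1,\qquad H(s)=\int_0^se^{bs'}ds' .
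\]
The self-similar front $\Phi$ of the equation $\phi_t+c_g\phi_x=\alpha\phi_{xx}+\beta\phi_x^2$ is defined by
\begin{equation}\label{Phi}
H(\Phi(z))=H(\phi_-)+\big(H(\phi_+)-H(\phi_-)\big)\int_{-\infty}^z\psi_1 .
\end{equation}
The cases $\beta=0$ and $\phi_d=0$ are allowed. The drift is determined by the two numbers
\begin{equation}\label{mu}
\Gamma=\frac16\,\omega'''+\frac b2\,\alpha'-\frac{b^2}2\,\nu,\qquad\qquad \mu=\Gamma\int_\R\psi_1(z)\,\Phi'(z)^2\,dz .
\end{equation}
Note that $\Gamma$ depends only on the wave train, and that $\mu\neq0$ if and only if $\Gamma\phi_d\ne0$.

Write $\phi_\infty(x)=\phi_\pm$ for $\pm x>0$, $\jb x=(1+x^2)^{1/2}$, and $L^1_N=L^1(\jb x^{N-1}dx)$ for integers $N\ge1$. A solution is \emph{$N$-localized} if $u(0,x)-u_0(k_0x+\phi_\infty(x))$ belongs to $L^1_N$. It \emph{mixes} if it is global and bounded and
\[
v(t,x):=u(t,x)-u_0(\theta+\Phi(z))
\]
tends to zero uniformly in $x$ as $t\to\infty$. Hypothesis \ref{hyp} is assumed from now on.

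\begin{theorem}[Sharp rate]\label{thm1}
For every $M>0$ there is $\delta>0$ such that the solution with data \eqref{data} mixes whenever
\begin{equation}\label{small}
\|\phi_0\|_\infty<M,\qquad \|\phi_0'\|_\infty+\|v_0\|_\infty<\delta .
\end{equation}
If in addition $\|\phi_0-\phi_\infty\|_{L^1}+\|v_0\|_{L^1}\le M'$ for some $M'<\infty$, then
\begin{equation}\label{sharp}
\Big|v(t,x)+\mu\,\frac{\log t}{\sqrt t}\,\Phi'(z)\,u_0'(\theta+\Phi(z))\Big|\le\frac{C(M,M')}{\sqrt t},\qquad x\in\R,\quad t\ge1 .
\end{equation}
In particular,
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{\sqrt t}{\log t}\|v(t)\|_\infty=|\mu|\,\|\Phi'\|_\infty\|u_0'\|_\infty,\qquad
u=u_0\Big(\theta+\Phi\Big(\frac{x-c_gt-\mu\log t}{\sqrt t}\Big)\Big)+O(t^{-1/2}).
\end{equation}
\end{theorem}

Thus the loss $t^\sigma$ in \cite{SSSU,IS} can be replaced by $\log t$, and it can be removed if and only if $\Gamma\phi_d=0$. In Section \ref{s.CGL} we check that $\Gamma\neq0$ for all stable wave trains of a complex Ginzburg--Landau equation. The next theorem has no smallness hypothesis.

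\begin{theorem}[Complete expansion]\label{thm2}
Fix $\phi_\pm\in\R$. There are smooth functions $W_n(\Psi,z,\tau;m_1,\dots,m_n)$, $n\ge1$, with the following properties.
\begin{itemize}
\item[(i)] $W_n$ is $2\pi$-periodic in $\Psi$, Schwartz in $z$, and a polynomial of degree at most $n$ in $\tau$. It depends on $m_n$ only through the summand $m_ne^{-b\Phi(z)}\psi_n(z)u_0'(\Psi)$. Moreover $\p_\tau W_1=-\mu\Phi'(z)u_0'(\Psi)$.
\item[(ii)] For every $N$-localized solution that mixes, there are unique $m_1,\dots,m_N\in\R$ such that, uniformly in $x$,
\begin{equation}\label{expansion}
v(t,x)=\sum_{n=1}^Nt^{-n/2}\,W_n\big(\theta+\Phi(z),z,\log t;m_1,\dots,m_n\big)+o(t^{-N/2}).
\end{equation}
\end{itemize}
\end{theorem}

Data with $\phi_0',v_0\in H^2(2)$ are $1$-localized. Hence \eqref{limit} holds for every solution covered by the main theorem of \cite{IS}, whether or not it satisfies \eqref{small}. The last theorem shows that the constants $m_n$ are subject to no constraint.

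\begin{theorem}[Realization]\label{thm3}
Let $\phi_\pm\in\R$, let $\eps>0$, and let $(m_n)_{n\ge1}$ be any real sequence. There are data \eqref{data}, with $v_0=0$, $\phi_0'$ Schwartz and $\|\phi_0'\|_\infty<\eps$, whose solution mixes and satisfies \eqref{expansion} with these constants for every $N$.
\end{theorem}

So, for fixed $\phi_\pm$, the mixing solutions with rapidly decaying tails, taken modulo errors $O(t^{-\infty})$, are in bijection with the set of all real sequences.

\begin{remark}[Scalar analogues]
Logarithmic second profiles are known for the generalized Burgers equation \cite{Kato} and for KdV--Burgers equations \cite{HN,Fukuda}. The combination $\Gamma$ is, up to normalization, the obstruction found by Kraenkel, Pereira and de Rey Neto \cite{KPR} to linearizing a perturbed Burgers equation. The moment condition in Theorem \ref{thm2} is the classical one for the heat equation \cite{DZ}.
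\end{remark}

\begin{remark}[Notation]
We write $\cS$ for the Schwartz space and $\hat g(\xi)=\int e^{-i\xi y}g(y)\,dy$. The symbol $\lesssim$ denotes an inequality up to a constant. Rescaling $x$, we assume in all proofs that $k_0=1$, and we put $a=\omega_0-c_g$, so that $z=(\theta+at)/\sqrt t$.
\end{remark}

\subsection{Outline of Proof}

\subsection*{Phase and Formal Solutions:}
Section \ref{s.mod} assigns to a solution a phase $\gamma$ and a damped remainder $r$. It uses the change of variables of \cite{DSSS,JNRZ1} and mode filters as in \cite{DSSS,SSSU}. The critical term $\beta\gamma_y^2$ is removed by the Cole--Hopf transform $h=H(\gamma)$, as in \cite{dR,AdR}. Independently, Section \ref{s.prep} constructs formal solutions of every order, in the spirit of the modulation expansions of \cite{DSSS,MZ}. Each order contains one resonance, which produces a free constant and possibly a logarithm.

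\subsection*{Comparison Estimate:}
The main estimate, Proposition \ref{p.comp}, concerns the difference of two exact or approximate solutions. In the variables $(h,r)$ this difference follows one fixed linear flow on all of $[t_0,\infty)$, with relative error $O(t_0^{-1/4})$. This holds with any polynomial weight and for phases of any size.

\subsection*{Selection of the Constants:}
We apply this estimate on dyadic time intervals, as in the renormalization method of \cite{BKL}. The decay of the difference then improves until a nonzero moment is met, and that moment is cancelled by changing one constant $m_n$ in the formal solution. Conversely, a wide and shallow bump placed far out in $\phi_0$ changes $m_n$ by any prescribed amount and leaves $m_1,\dots,m_{n-1}$ fixed. Summing such bumps, as in Borel's lemma, proves Theorem \ref{thm3}.

\section{Modulation Equations}\label{s.mod}

In this section we derive the system \eqref{system} for the phase and the remainder. We use the variables $(t,\theta)$ and allow a smooth residual $R$ with bounded derivatives:
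\begin{equation}\label{co}
u_t=Du_{\theta\theta}+\omega_0u_\theta+f(u)+R .
\end{equation}
Let $L=D\p^2+\omega_0\p+f'(u_0)$ be the linearization on the line.

We use the following standard \emph{finite-time estimates}. On a bounded time interval, the difference of two bounded solutions $u,\bar u$ of \eqref{co} solves a linear parabolic system whose fundamental solution has Gaussian bounds. By interior regularity, for $j\le3$ and $1\le t\le t_1$,
\begin{equation}\label{FT}
|\p_\theta^j(u-\bar u)(t)|\le C(t_1)\,e^{-|\cdot|}*\Big(|u-\bar u|(0)+\sup_{s\le t_1}\sum_{i\le3}|\p_\theta^i(R-\bar R)(s)|\Big).
\end{equation}

\subsection{Mode Filters}

An \emph{averaging operator} is an integral operator $K$ whose kernel satisfies $|\p_y^jK(y,y')|\le C_{j,n}\jb{y-y'}^{-n}$ for all $j,n$. For scalar $g_1$, the commutator $[K,g_1]g_2=K(g_1g_2)-g_1Kg_2$ has kernel $K(y,y')\int_y^{y'}g_1'$. Hence, with a rapidly decreasing function $\kappa$,
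\begin{equation}\label{comm}
|[K,g_1]g_2|\le\min\big\{\|g_2\|_\infty\,\kappa*|g_1'|,\ \|g_1'\|_\infty\,\kappa*|g_2|\big\}.
\end{equation}

Let $p^*(\xi)$ be the adjoint Bloch eigenfunction with $\jb{p^*(\xi),p(\xi)}=1$. Fix even smooth cutoffs $\chi,\tilde\chi$ with values in $[0,1]$, supported in a small subinterval of $(-\frac12,\frac12)$, with $\chi=1$ near $0$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Define real averaging operators $\ell$ and $E$ by the kernels
\[
\ell(y,y')=\frac1{2\pi}\int\chi(\xi)e^{i\xi(y-y')}\overline{p^*(\xi,y')}^{\,T}d\xi,\qquad
E(y,y')=\frac1{2\pi}\int\tilde\chi(\xi)e^{i\xi(y-y')}p(\xi,y)\,d\xi,
\]
and put $\Pi=1-E\ell$. The Bloch symbol of $\Pi$ is $1-\chi(\xi)P(\xi)$, where $P(\xi)$ is the critical spectral projection. Let
\[
\Lambda=a\p_y+\alpha\p_y^2+\Lambda_3\p_y^3,\qquad \Lambda_3(\xi)=\tilde\chi(\xi)\,\frac{\lambda(\xi)-ia\xi+\alpha\xi^2}{(i\xi)^3}.
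\]
The Fourier multiplier $\Lambda_3$ is an averaging operator, and $\Lambda(\xi)=\lambda(\xi)$ on $\operatorname{supp}\chi$. We take the supports so small that $|\xi\Lambda_3(\xi)|\le\alpha/2$. The definitions give
\begin{equation}\label{ids}
\ell L=\Lambda\ell,\qquad \Pi L=L\Pi,\qquad \ell g=\jb{\uad,g}\ \text{ for $2\pi$-periodic }g.
\end{equation}
If $\gamma$ is in the range of $\ell$, then
\begin{equation}\label{band}
\gamma=\tilde\chi(-i\p_y)\gamma,\qquad E\gamma=u_0'\gamma+\p_ku_0\,\gamma_y+E_2\gamma_{yy}.
\end{equation}
Here $E_2$ is the averaging operator obtained from the Taylor remainder of $p(\xi)$. By the first identity, each derivative of $\gamma$ controls all higher ones.

\subsection{The Phase}

We say that $u\in C_b^3(\R)$ is \emph{$\eps$-close} to a bounded function $\gamma\in C^1$ if $|\gamma'|\le\eps$ and $|u^{(j)}(y-\gamma(y))-u_0^{(j)}(y)|\le\eps$ for all $y$ and $j\le3$. Set
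\[
\cP_u\gamma=\ell\big[u(\cdot-\gamma)-u_0+\gamma u_0'\big].
\]

\begin{lemma}\label{l.phase}
There are $\eps_*>0$ and $C_*\ge1$ such that the following holds when $u$ is $\eps$-close to $\gamma_0$ and $\eps\le\eps_*$.
\begin{itemize}
\item[(i)] The map $\cP_u$ has at most one fixed point $\gamma$ with $\|\gamma-\gamma_0\|_\infty\le\eps_*$. It satisfies
\begin{equation}\label{fix}
\|\gamma-\gamma_0\|_X\le2\|\cP_u\gamma_0-\gamma_0\|_X
\end{equation}
for $X=L^\infty$, and for $X=L^1(\jb{y/\rho}^{N-1}dy)$ when $\rho\ge\rho(N)$.
\item[(ii)] If $C_*\eps\le\eps_*$, this fixed point exists, $\|\gamma-\gamma_0\|_\infty\le C_*\eps$, and $u$ is $C_*\eps$-close to $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $y$ and $s$, write $y-s=y'-\gamma_0(y')$. Then $|y-y'|\le2|s-\gamma_0(y)|$, so
\begin{equation}\label{near}
|u^{(j)}(y-s)-u_0^{(j)}(y)|\lesssim\eps+|s-\gamma_0(y)|,\qquad j\le3 .
\end{equation}
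The case $j=1$ gives $|\cP_u\gamma_1-\cP_u\gamma_2|\le\kappa*|\gamma_1-\gamma_2|$ on the ball of radius $\eps_*$ about $\gamma_0$. Here $\kappa\geq0$ is rapidly decreasing, and $\int\kappa\le\frac14$ if $\eps_*$ is small. Uniqueness follows, and iteration gives $|\gamma-\gamma_0|\le\sum_{j\ge0}(\kappa*)^j|\cP_u\gamma_0-\gamma_0|$. On the weighted space, $\kappa*$ has norm at most $\int\kappa(y)(1+|y|/\rho)^{N-1}dy$, which is at most $\frac12$ for large $\rho$. This proves (i).

Since $\ell u_0'=1$, we have
\begin{equation}\label{defect}
\cP_u\gamma_0-\gamma_0=\ell[u(\cdot-\gamma_0)-u_0]+[\ell,\gamma_0]u_0',
\end{equation}
and this is $O(\eps)$ by \eqref{comm}. The contraction principle gives $\gamma=\gamma_0+O(\eps)$. Finally $\gamma'=\p_y\tilde\chi(-i\p_y)(\gamma-\gamma_0)+\tilde\chi(-i\p_y)\gamma_0'=O(\eps)$, and \eqref{near} completes the proof.
\end{proof}

\begin{definition}
A \emph{phase} of a solution $u$ of \eqref{co} is a continuous curve $t\mapsto\gamma(t)\in C_b(\R)$, defined on an interval in $[1,\infty)$, such that $\gamma(t)=\cP_{u(t)}\gamma(t)$ and $u(t)$ is $\eps_*$-close to $\gamma(t)$. The associated unknowns are
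\[
w(t,y)=u(t,y-\gamma(t,y))-u_0(y),\qquad q=\gamma_y,\qquad h=H(\gamma),\qquad r=\Pi(w+\gamma u_0').
\]
\end{definition}

By the implicit function theorem, a phase is smooth in $t$, and it continues uniquely as long as $u(t)$ remains $\eps_*/2$-close to it. Since $\gamma=\ell(w+\gamma u_0')$, formula \eqref{band} gives
\begin{equation}\label{wtilde}
\tilde w:=w-q\,\p_ku_0=r+E_2\gamma_{yy}.
\end{equation}
We collect the quantities that decay faster than $q$ in the vector
\[
S=(\tilde w,\ \tilde w_y,\ \tilde w_{yy},\ \gamma_{yy},\ \gamma_{yyy},\ \gamma_t-aq).
\]
In equations written in the variable $y$, the symbol $R$ stands for $R(t,y-\gamma(t,y))$.

\begin{lemma}\label{l.system}
There is a smooth function $Q(y,q,S)$, periodic in $y$ and vanishing to second order at $(q,S)=0$, such that
\begin{equation}\label{system}
\gamma_t=\Lambda\gamma+\ell(Q+R),\qquad h_t=\Lambda h+G,\qquad r_t=Lr+\Pi(Q+R).
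\end{equation}
Here, with $Q_2(y)=\frac12\p_q^2Q(y,0,0)$,
\begin{equation}\label{G}
G=e^{b\gamma}\Big([\ell,q^2]Q_2+\ell(Q-Q_2q^2)+\ell R\Big)-[\Lambda_3,e^{b\gamma}]\gamma_{yyy}-\Lambda_3\Big(e^{b\gamma}(3bq\gamma_{yy}+b^2q^3)\Big).
\end{equation}
The function $Q$ is affine in $\gamma_t$, with coefficient $O(|q|+|w_y|)$.
\end{lemma}

\begin{proof}
By the chain rule, $\tilde u=u_0+w$ satisfies
\[
\tilde u_t+\frac{\gamma_t-\omega_0}{1-q}\,\tilde u_y=D\Big(\frac1{1-q}\p_y\Big)^2\tilde u+f(\tilde u)+R .
\]
We separate the linear terms, using $L(\gamma u_0')=D(2qu_0''+q_yu_0')+\omega_0qu_0'$, and obtain
\begin{equation}\label{lin}
(\p_t-L)(w+\gamma u_0')=Q+R,
\end{equation}
with $Q$ as described. Applying $\ell$ and $\Pi$ gives the equations for $\gamma$ and $r$.

We claim that $\ell Q_2=\beta$. The identity \eqref{lin} holds for any function $\gamma$ with small slope. Apply it to the exact wave train with wavenumber $k=1/(1-q)$, where $q$ is constant and $y=kx-\omega(k)t$. Then
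\[
w=u_0(\cdot;k)-u_0,\qquad \gamma_t=\omega_0-(1-q)\omega(k)=aq+\beta q^2+O(q^3).
\]
Thus $S=O(q^2)$ and $Q=Q_2q^2+O(q^3)$. Pairing \eqref{lin} with $\uad$ and comparing the coefficients of $q^2$ gives $\jb{\uad,Q_2}=\beta$, as claimed.

Finally, $h_t=e^{b\gamma}\gamma_t$, $h_{yy}=e^{b\gamma}(\gamma_{yy}+bq^2)$ and $h_{yyy}=e^{b\gamma}(\gamma_{yyy}+3bq\gamma_{yy}+b^2q^3)$. Since $\alpha b=\ell Q_2$, we obtain \eqref{G}.
\end{proof}

\section{Preparation for Asymptotics}\label{s.prep}

The goal of this section is to construct the approximate solutions.

\begin{proposition}\label{p.formal}
There are functions $W_n$ with the properties in Theorem \ref{thm2}(i) such that, for every sequence $\bm=(m_n)$ and every $J\ge1$,
\[
u^J_\bm=u_0(\theta+\Phi(z))+\sum_{n=1}^Jt^{-n/2}W_n(\theta+\Phi(z),z,\log t;m_1,\dots,m_n)
\]
solves \eqref{co} for $t\ge1$ with $|\p_\theta^jR|\le C_{j,l}\,t^{-J/2}\jb z^{-l}$ for all $j,l$. The bounds are uniform for bounded $\phi_\pm$ and $m_1,\dots,m_J$.
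\end{proposition}

In particular, if $\bm$ and $\bm'$ agree before the index $n\le J$, then
\begin{equation}\label{vary}
u^J_{\bm'}-u^J_\bm=(m_n'-m_n)\,t^{-n/2}V_n+o(t^{-n/2}),\qquad V_n:=e^{-b\Phi(z)}\psi_n(z)\,u_0'(\theta+\Phi(z)).
\end{equation}
The norm $\|V_n(t)\|_\infty$ has a positive limit as $t\to\infty$, because $\theta$ runs through a period while $z$ changes by $O(t^{-1/2})$.

\subsection{The Phase Equation to All Orders}

We look for solutions of \eqref{RD} of the form $u=U(\theta+\phi;\phi_x,\phi_{xx},\dots)$, where $\phi_t=F(\phi_x,\phi_{xx},\dots)$. Let $\phi_j$, $j\ge1$, be an indeterminate of weight $j$ that stands for $\p_x^j\phi$, and let $\mathsf d=\sum_j\phi_{j+1}\p_{\phi_j}$. On functions of $(\Psi;\phi_1,\phi_2,\dots)$, the derivatives $\p_x$ and $\p_t$ act as
\[
\mathsf X=(1+\phi_1)\p_\Psi+\mathsf d,\qquad \mathsf T=(F-\omega_0)\p_\Psi+\sum_j(\mathsf d^jF)\p_{\phi_j}.
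\]

\begin{lemma}\label{l.normal}
The equation $\mathsf TU=D\mathsf X^2U+f(U)$ has a formal solution $U=u_0(\Psi)+\sum_{n\ge1}U_n$, $F=\sum_{n\ge1}F_n$. Here $U_n$ and $F_n$ are homogeneous polynomials of weight $n$, with smooth periodic and constant coefficients respectively, and
\begin{equation}\label{F123}
F_1=-c_g\phi_1,\qquad F_2=\alpha\phi_2+\beta\phi_1^2,\qquad F_3=\nu\phi_3+\alpha'\phi_1\phi_2-\tfrac16\omega'''\phi_1^3 .
\end{equation}
\end{lemma}

\begin{proof}
The part of weight $n$ of the equation expresses $F_nu_0'-LU_n$ through the $U_j,F_j$ with $j<n$. By the Fredholm alternative it has a unique solution with $\jb{\uad,U_n}=0$.

To identify the coefficients, substitute $\phi_1=k-1$ and $\phi_j=0$ for $j\ge2$. This annihilates the range of $\mathsf d$, and the equation becomes \eqref{profile} with $\omega=\omega_0-F$. Normalized power series solutions of \eqref{profile} are unique. Hence $F(k-1,0,\dots)$ is the Taylor series of $\omega_0-\omega(k)$, and $U(\Psi;k-1,0,\dots)$ is that of $u_0(\Psi;k)$.

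Next let $\mathsf V=\p_\Psi+\sum_j(i\xi)^j\p_{\phi_j}$. Then $\mathsf V\mathsf X=(\mathsf X+i\xi)\mathsf V$ and $\mathsf V\mathsf d^jF=(\mathsf d+i\xi)^j\mathsf VF$. Applying $\mathsf V$ to the equation and making the same substitution gives
\[
(\mathsf VF)\,\mathsf VU=\big(L(\xi;k)-i\xi\omega(k)/k\big)\mathsf VU .
\]
This is an identity of power series in $(\xi,k-1)$, and the constant term of $\mathsf VU$ is $u_0'$. The formal perturbation series of a simple eigenvalue is unique. So $\sum_j(i\xi)^j\p_{\phi_j}F(k-1,0,\dots)$ is the Taylor series of $\lambda(\xi;k)-i\xi\omega(k)/k$. By \eqref{disp}, its coefficients for $j=2,3$ are $\alpha(k)$ and $\nu(k)$, which proves \eqref{F123}.
\end{proof}

\subsection{Explicit Profiles}

\begin{lemma}\label{l.profiles}
For each $\bm$, the equation $\phi_t=F$ has a formal solution $\phi=\Phi(z)+\sum_{n\ge1}t^{-n/2}\Phi_n(z,\tau)$, where $\tau=\log t$. Each $\Phi_n$ is a polynomial in $\tau$ of degree at most $n$ with coefficients in $\cS$, and $\Phi_n-m_ne^{-b\Phi}\psi_n$ depends only on $m_1,\dots,m_{n-1}$. Moreover $\p_\tau\Phi_1=-\mu\Phi'$.
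\end{lemma}

\begin{proof}
For $h=H(\phi)$ the equation reads $h_t+c_gh_x-\alpha h_{xx}=e^{b\phi}\sum_{j\ge3}F_j$. The left side vanishes on $H(\Phi(z))$. Inserting $h=H(\Phi)+\sum_{n\ge1}t^{-n/2}h_n(z,\tau)$ and collecting the terms with $t^{-1-n/2}$ gives
\begin{equation}\label{hn}
(\p_\tau-B_n)h_n=g_n,\qquad B_n=\alpha\p_z^2+\tfrac z2\p_z+\tfrac n2 .
\end{equation}
Since $F_j$ carries the factor $t^{-j/2}$ with $j\ge3$, the indices of the factors $h_i$ in any term of $g_n$ add up to at most $n-1$. Each term also contains a $z$-derivative of $\Phi$ or of some $h_i$. By induction, $g_n$ has degree at most $n-1$ in $\tau$ and coefficients in $\cS$.

For $g\in\cS$ write $\hat g=e^{-\alpha\xi^2}g^\sharp$, and let $\pi_ng$ be the coefficient of $(i\xi)^{n-1}$ in the Taylor series of $g^\sharp$. Then
\[
(B_ng)^\sharp=-\tfrac12\big(\xi\p_\xi-(n-1)\big)g^\sharp,\qquad \psi_j^\sharp=(i\xi)^{j-1}.
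\]
So $B_n\psi_j=\frac{n-j}2\psi_j$, $\pi_nB_n=0$, and the kernel of $B_n$ in $\cS$ is $\R\psi_n$. If $g^\sharp=O(\xi^n)$, then $g$ is the image under $B_n$ of the function with Fourier transform
\[
-2\int_0^1s^{-n}e^{-\alpha(1-s^2)\xi^2}\hat g(s\xi)\,ds .
\]
This is a Schwartz function: its decay comes from the Gaussian for $s\le\frac12$ and from $\hat g$ for $s\ge\frac12$. Therefore $B_n$ is continuously invertible on $\ker\pi_n$, and \eqref{hn} is solved by
\[
h_n=\Big(m_n+\int_0^\tau\pi_ng_n\Big)\psi_n-\sum_{j\ge0}B_n^{-j-1}\p_\tau^j\big(g_n-(\pi_ng_n)\psi_n\big),
\]
where the sum is finite. Expanding $\phi=H^{-1}(h)$ gives $\Phi_n=e^{-b\Phi}h_n$ plus terms involving only $h_1,\dots,h_{n-1}$.

For $n=1$ we have $g_1=e^{b\Phi}(\nu\Phi'''+\alpha'\Phi'\Phi''-\frac16\omega'''\Phi'^3)$ and $\pi_1g_1=\int g_1$. Integration by parts gives
\[
\int e^{b\Phi}\Phi'\Phi''=-\frac b2\int e^{b\Phi}\Phi'^3,\qquad \int e^{b\Phi}\Phi'''=\frac{b^2}2\int e^{b\Phi}\Phi'^3 .
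\]
By \eqref{Phi}, $e^{b\Phi}\Phi'=H_d\psi_1$ with $H_d=H(\phi_+)-H(\phi_-)$. Hence $\pi_1g_1=-\Gamma\int e^{b\Phi}\Phi'^3=-\mu H_d$, and $\p_\tau\Phi_1=-\mu H_de^{-b\Phi}\psi_1=-\mu\Phi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.formal}]
Insert the series $\phi$ into $U$, and expand about $\Psi=\theta+\Phi(z)$. Let $W_n$ be the coefficient of $t^{-n/2}$. It equals $\Phi_nu_0'(\Psi)$ plus terms involving only $\Phi,\Phi_1,\dots,\Phi_{n-1}$; for example $W_1=\Phi_1u_0'+\Phi'\p_ku_0$. This gives the properties in Theorem \ref{thm2}(i).

The resulting series solves \eqref{RD} formally, and neither $\p_t$ nor $\p_x$ lowers the order in $t^{-1/2}$. By Taylor's formula for $f$, the residual of the truncated series and its derivatives are bounded by $t^{-(J+1)/2}$ times a power of $1+\log t$. Since $u_0$ solves \eqref{profile}, each term of the residual contains a Schwartz factor in $z$. All steps of the construction are continuous in $\phi_\pm$ and $\bm$.
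\end{proof}

\subsection{An Example}\label{s.CGL}

Regard $u_t=u_{xx}+u-(1+ic)|u|^2u$, with $u\in\mathbb C$ and $c\ne0$, as a system in $\R^2$. Its wave trains are $\sqrt\varrho\,e^{i(kx-\omega t)}$, with $0<k<1$, $\varrho=1-k^2$ and $\omega=c\varrho$. In polar coordinates, perturbations proportional to $e^{i\xi x+(s-\xi^2)t}$ satisfy
\[
s^2+2\varrho s=4ck\varrho\,i\xi+4k^2\xi^2 .
\]
Expanding the root that vanishes at $\xi=0$ gives
\[
\alpha=1-\frac{2(1+c^2)k^2}\varrho,\qquad \alpha'=-\frac{4(1+c^2)k}{\varrho^2},\qquad \nu=\frac{4c(1+c^2)k^3}{\varrho^2}.
\]
For $\xi\ne0$, both roots have $\operatorname{Re}s<\xi^2$ exactly when $4c^2k^2\varrho^2<(\varrho+\xi^2)^2(\xi^2+2\varrho-4k^2)$. This inequality follows from $\alpha>0$. So Hypothesis \ref{hyp} holds precisely for $k^2<1/(3+2c^2)$. Since $\beta=c$ and $\omega'''=0$, throughout this range
\[
\Gamma=-\frac{2ck(1+c^2)(\alpha+c^2k^2)}{\alpha^2\varrho^2}\ne0 .
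\]

\section{Functional Framework}\label{s.ff}

Fix an integer $N\ge0$ and a parameter $T\ge0$. For $t\ge1$ put
\[
\|g\|_{X_t}=\|g\|_\infty+\int\Big\langle\frac{y+at}{\sqrt{t+T}}\Big\rangle^{N-1}\frac{|g(y)|\,dy}{\sqrt{t+T}},\qquad
\|g\|_t=\|g\|_{X_t}+\sup_{0<l\le1}\frac{\|g(\cdot+l)-g\|_{X_t}}{l^{1/2}}.
\]
When $N=0$ the integral is omitted, and we obtain the $C^{1/2}$ norm, denoted by $\|\cdot\|$. We have $\|g_1g_2\|_t\lesssim\|g_1\|\|g_2\|_t$, and $\|\p_y^jKg\|_t\lesssim\|g\|_{X_t}$ for averaging operators $K$. Applying \eqref{comm} to $K$ and to $\p_yK$ gives
\begin{equation}\label{comm2}
\|[K,g_1]g_2\|_t\lesssim\min\big\{\|g_1'\|_t\|g_2\|,\ \|g_1'\|\|g_2\|_t\big\}.
\end{equation}
For pairs $Y=(h,r)$, always with $r$ in the range of $\Pi$, define
\[
|Y|_t=\|h\|_t+t^{1/2}\|h_y\|_t+t^{3/4}\Big(\|h_{yy}\|_t+\sum_{j\le2}\|\p_y^jr\|_t\Big),\qquad e^{t\cA}Y=(e^{t\Lambda}h,e^{tL}r).
\]
All constants in this section are independent of $T$. A phase is called \emph{$A$-tame} on an interval if, for $N=0$, the quantities $\|\gamma\|_\infty$, $|(h,r)|_t$ and $t^2\|R\|$ are at most $A$ there.

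Given two solutions $u,\bar u$ with phases, we mark the quantities belonging to $\bar u$ with a bar, and we write $\Delta\gamma=\gamma-\bar\gamma$ and so on. The main result of this section is the following.

\begin{proposition}[Comparison estimate]\label{p.comp}
Given $A$ and $N$, there are $t_*$ and $C$ with the following property. Let $u,\bar u$ have $A$-tame phases on an interval $I$ that begins at $t_0\ge t_*$. Let $Y=(\Delta h,\Delta r)$, and suppose that $|Y(t)|_t$ is locally bounded on $I$. Then for $t\in I$,
\begin{equation}\label{comp}
\big|Y(t)-e^{(t-t_0)\cA}Y(t_0)\big|_t\le Ct_0^{-1/4}\big(|Y(t_0)|_{t_0}+\eta\big),\qquad \eta=\sup_{s\in I}s^2\big(\|R(s)\|_s+\|\bar R(s)\|_s\big).
\end{equation}
Moreover $\|u-\bar u\|_\infty\le C|Y|_t$, and at $\theta=y-\bar\gamma(t,y)$,
\begin{equation}\label{back}
(u-\bar u)(t,\theta)=e^{-b\bar\gamma(t,y)}\Delta h(t,y)\,u_0'(y)+O\big(t^{-1/2}|Y|_t+|Y|_t^2\big).
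\end{equation}
\end{proposition}

\subsection{The Linear Flow: Smoothing Effects}

For $t\ge1$ the convolution kernel of $e^{t\Lambda}$ is
\begin{equation}\label{kernel}
\mathcal K(t,y)=t^{-1/2}g^{(t)}\Big(\frac{y+at}{\sqrt t}\Big),\qquad g^{(t)}=\psi_1+O(t^{-1/2})\ \text{ in }\cS .
\end{equation}
Indeed, $g^{(t)}$ has Fourier transform $\exp\big(-\alpha\xi^2+t^{-1/2}(i\xi)^3\Lambda_3(\xi/\sqrt t)\big)$, and the real part of the exponent is at most $-\alpha\xi^2/2$.

\begin{lemma}\label{l.lin}
For $t\ge s\ge1$ we have $|e^{(t-s)\cA}Y|_t\lesssim|Y|_s$. If $\|G(t')\|_{t'}\le t'^{-5/4}$ and $\|Q(t')\|_{t'}\le t'^{-1}$ on $[s,t]$, then
\begin{equation}\label{duhamel}
\Big|\int_s^te^{(t-t')\cA}\big(G(t'),\Pi Q(t')\big)\,dt'\Big|_t\lesssim s^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Time intervals of length at most one.} Derivatives of the heat kernel have mean zero, so $\|\p_y^je^{\tau\p_y^2}g\|_{X_t}\lesssim\tau^{1/4-j/2}\|g\|_t$ for $j\ge1$ and $\tau\le1$. Also $\int_0^1\min\{\tau^{-3/4},l\tau^{-5/4}\}d\tau\lesssim l^{1/2}$. This gives the Schauder estimate
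\[
\sum_{j\le2}\Big\|\p_y^j\int_0^1e^{\tau\p_y^2}g(\tau)\,d\tau\Big\|_t\lesssim\sup_\tau\|g(\tau)\|_t .
\]
We diagonalize $D$, and treat the lower-order terms and the bounded operator $\Lambda_3\p_y^3$ by Gronwall's lemma. The same estimate then holds for $e^{\tau L}$ and $e^{\tau\Lambda}$, and both semigroups are bounded in $\sum_{j\le2}\|\p_y^j\cdot\|_t$ for $\tau\le1$. The semigroup $e^{\tau\Lambda}$ is also bounded in $\|\cdot\|_t$.

\emph{The critical part.} Translation by $a(t-s)$ maps $X_s$ to $X_t$ with norm at most one, and $\mathcal K(t-s)$ has width $\sqrt{t-s}\le\sqrt{t+T}$. Hence
\begin{equation}\label{crit}
\|\p_y^{i+j}e^{(t-s)\Lambda}h\|_t\lesssim(t-s)^{-j/2}\|\p_y^ih\|_s\qquad\text{if $t-s\ge1$ or $j=0$}.
\end{equation}

\emph{The stable part.} The Bloch symbol of $e^{\tau L}\Pi$ is $e^{\tau L(\xi)}(1-\chi(\xi)P(\xi))$. By Hypothesis \ref{hyp} and sectoriality, $e^{\tau L(\xi)}(1-P(\xi))$ is analytic and $O(e^{-c\tau})$ in a complex neighborhood of $\xi=0$. The same holds for $e^{\tau L(\xi)}$ near every other point of $[-\frac12,\frac12]$. By Cauchy's estimates, all $\xi$-derivatives of the symbol are $O(e^{-c\tau})$.

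Integrating by parts in $\xi$, we find that the part of $e^{\tau L}\Pi$ mapping the period cell $i$ to the period cell $j$ has $L^2$ norm $O(e^{-c\tau}\jb{i-j}^{-n})$ for all $n$. Compose on both sides with $e^{L/3}$, whose kernel has Gaussian bounds together with its derivatives. This shows that $e^{c\tau}e^{\tau L}\Pi$ is an averaging operator, uniformly for $\tau\ge1$.

The same applies to the operator $\Pi'$ defined with a cutoff supported in $\{\chi=1\}$. Since $\Pi'\Pi=\Pi$, we have $r=\Pi'r$ for $r$ in the range of $\Pi$. Also $\|g\|_{X_t}\lesssim\jb{t-s}^N\|g\|_{X_s}$. Decreasing $c$, we obtain
\begin{equation}\label{stable}
\sum_{j\le2}\|\p_y^je^{(t-s)L}r\|_t\lesssim e^{-c(t-s)}\|r\|_s\qquad\text{for }t-s\ge1 .
\end{equation}

The first claim follows from these bounds; in \eqref{crit} take $j=0$ when $t\le2s$, and $i=0$ otherwise. In \eqref{duhamel}, the part $t'\ge t-1$ contributes $O(t^{3/4}t^{-1})$ by the Schauder estimate. The remaining stable part contributes the same amount by \eqref{stable}. For the remaining critical part use \eqref{crit} and
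\[
\int_s^t(1+t-t')^{-\vartheta}\,t'^{-5/4}\,dt'\lesssim s^{-1/4}t^{-\vartheta},\qquad \vartheta=0,\tfrac12,\tfrac34,
\]
which follows by splitting the integral at $t'=t/2$.
\end{proof}

\subsection{The Nonlinear Estimate}

\begin{proof}[Proof of Proposition \ref{p.comp}]
Constants may depend on $A$ and $N$. Put $\mathcal E=|Y(t)|_t+\eta$. From $\gamma=H^{-1}(h)$, $q=e^{-b\gamma}h_y$ and $\gamma_{yy}=e^{-b\gamma}h_{yy}-bq^2$ we get
\[
t^{1/2}\|q\|+t^{3/4}\|\gamma_{yy}\|\lesssim1,\qquad \|\Delta\gamma\|_t+t^{1/2}\|\Delta q\|_t+t^{3/4}\|\Delta\gamma_{yy}\|_t\lesssim|Y|_t .
\]
We claim that
\begin{equation}\label{Sbound}
\|S\|+\|\bar S\|\lesssim t^{-3/4},\qquad \|\Delta S\|_t\lesssim t^{-3/4}\mathcal E,\qquad \|\Delta Q\|_t\lesssim t^{-1}\mathcal E .
\end{equation}
For all components of $S$ but the last, this follows from \eqref{band} and \eqref{wtilde}. The last component satisfies
\[
\gamma_t-aq=\alpha\gamma_{yy}+\Lambda_3\gamma_{yyy}+\ell(Q+R).
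\]
It enters $Q$ linearly, with a coefficient of size $O(t^{-1/2})$. For $t\ge t_*$ we can therefore solve this equation, and the corresponding one for differences, by a Neumann series. Since $Q$ vanishes to second order, the mean value formula gives $\|\Delta Q\|_t\lesssim t^{-1/2}(\|\Delta q\|_t+\|\Delta S\|_t)$. This proves \eqref{Sbound}.

Now consider the terms of \eqref{G}. On the segment between $(q,S)$ and $(\bar q,\bar S)$, the function $Q-Q_2q^2$ has $q$-derivative $O(t^{-3/4})$ and $S$-derivative $O(t^{-1/2})$ in $C^{1/2}$. Together with \eqref{comm2}, this gives
\begin{align*}
\|\Delta\ell(Q-Q_2q^2)\|_t+\|[\ell,\Delta(q^2)]Q_2\|_t&\lesssim t^{-3/4}\|\Delta q\|_t+t^{-1/2}\|\Delta S\|_t,\\
\|\Delta([\Lambda_3,e^{b\gamma}]\gamma_{yyy})\|_t&\lesssim t^{-3/4}\|\Delta h_y\|_t+t^{-1/2}\|\Delta S\|_t,\\
\|\Delta(3bq\gamma_{yy}+b^2q^3)\|_t&\lesssim t^{-3/4}\|\Delta q\|_t+t^{-1/2}\|\Delta S\|_t .
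\end{align*}
When $\Delta$ falls on one of the two remaining factors $e^{b\gamma}$, it multiplies a term of size $O(t^{-5/4})$ in $C^{1/2}$. Altogether $\|\Delta G\|_t\lesssim t^{-5/4}\mathcal E$.

By \eqref{system} and Lemma \ref{l.lin},
\[
|Y(t)-e^{(t-t_0)\cA}Y(t_0)|_t\lesssim t_0^{-1/4}\Big(\sup_{t_0\le s\le t}|Y(s)|_s+\eta\Big).
\]
If $t_*$ is large, it follows that the supremum is $O(|Y(t_0)|_{t_0}+\eta)$. This proves \eqref{comp}.

Finally let $\theta=y-\bar\gamma(y)=y'-\gamma(y')$. Then $y'-y=(1+O(t^{-1/2}))\Delta\gamma(y)$ and
\[
(u-\bar u)(\theta)=(u_0+w)(y')-(u_0+w)(y)+\Delta w(y).
\]
Here $w_y=O(t^{-1/2})$ and $\Delta w=O(t^{-1/2}|Y|_t)$ by \eqref{wtilde}, while $\Delta\gamma=e^{-b\bar\gamma}\Delta h+O(|\Delta h|^2)$. The remaining assertions follow.
\end{proof}

\subsection{The Linear Flow: Moments}

In this subsection $T=0$ and $N\ge1$. For $Y=(h,r)$ define numbers $c_j(s,Y)$ by
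\[
e^{-s\Lambda(\xi)}\hat h(\xi)=\sum_{j=1}^Nc_j(s,Y)(i\xi)^{j-1}+o(\xi^{N-1})\quad\text{as }\xi\to0 .
\]
They are conserved: $c_j(t,e^{(t-s)\cA}Y)=c_j(s,Y)$. The pairs $\cG_j(t)=(\p_y^{j-1}\mathcal K(t),0)$ evolve by the linear flow, and $c_i(t,\cG_j(t))=\delta_{ij}$. At $\xi=0$, the $i$th derivative of $e^{-ias\xi}\hat h$ is $O(s^{(i+1)/2}\|h\|_s)$, and that of $e^{-s(\Lambda(\xi)-ia\xi)}$ is $O(s^{i/2})$. With \eqref{kernel} this gives
\begin{equation}\label{cj}
|c_j(s,Y)|\lesssim s^{j/2}|Y|_s,\qquad |\cG_j(t)|_t\lesssim t^{-j/2}.
\end{equation}

\begin{lemma}\label{l.mom}
For $0\le n\le N$ and $t\ge s\ge1$,
\[
\Big|e^{(t-s)\cA}Y-\sum_{j\le n}c_j(s,Y)\cG_j(t)\Big|_t\lesssim(s/t)^{\min(n+1,N)/2}|Y|_s .
\]
If $n=N$, the left side is $o(t^{-N/2})$ for fixed $s$ and $Y$.
\end{lemma}

\begin{proof}
By \eqref{cj} we may subtract $\sum_{j\le n}c_j\cG_j(s)$ from $Y$, and so assume that the moments of $h$ of order less than $n$ vanish. By Lemma \ref{l.lin} we may assume $t\ge2s$. The second component is then exponentially small in $t$, by \eqref{stable}.

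Put $\eps=\sqrt{s/t}$ and $\tilde h(z')=h(\sqrt tz'-as)$, so that $\int\jb{z'/\eps}^{N-1}|\tilde h|\,dz'\le\eps\|h\|_s$. In the variable $z=(y+at)/\sqrt t$, the norm of $X_t$ is that of $L^\infty\cap L^1_N$. For $i\le3$,
\[
t^{i/2}\p_y^ie^{(t-s)\Lambda}h=\int g(z-z')\tilde h(z')\,dz'
\]
with $g$ in a bounded subset of $\cS$. We may subtract from $g(z-z')$ its Taylor polynomial in $z'$ of degree $n-1$. The $L^\infty\cap L^1_N$ norm of what remains is $O(|z'|^n)$ for $|z'|\le1$ and $O(|z'|^{N-1})$ for $|z'|\ge1$.

If $n<N$, both bounds are $O(\eps^n\jb{z'/\eps}^{N-1})$, which gives the factor $\eps^{n+1}$. If $n=N$, they are $O(\eps^{N-1}\jb{z'/\eps}^{N-1}\min\{1,|z'|\})$. This gives $O(\eps^N)$, and $o(\eps^N)$ by dominated convergence in the variable $z'/\eps$.
\end{proof}

\begin{lemma}\label{l.sum}
Let $s_i=2^is_0$ with $s_0\geq1$. Suppose that $|Z_i|_{s_i}\le B2^{-i\sigma/2}$ for $i\ge0$, where $\sigma\in(0,N+1)$ is not an integer. Then $c_j=\sum_ic_j(s_i,Z_i)$ converges for $j<\sigma$, with $|c_j|\lesssim Bs_0^{j/2}$, and for $t\ge s_0$
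\[
\Big|\sum_{s_i\le t}e^{(t-s_i)\cA}Z_i-\sum_{j<\sigma}c_j\cG_j(t)\Big|_t\lesssim B\,(s_0/t)^{\min(\sigma,N)/2}.
\]
If $\sigma>N$, the left side is $o(t^{-N/2})$.
\end{lemma}

\begin{proof}
The bound on $c_j$ follows from \eqref{cj}. The terms of $c_j$ with $s_i>t$ contribute $O\big(B\sum_{s_i>t}(s_i/t)^{j/2}2^{-i\sigma/2}\big)=O(B(s_0/t)^{\sigma/2})$. To the terms with $s_i\le t$ apply Lemma \ref{l.mom} with $n=\lfloor\sigma\rfloor$. They contribute
\[
O\Big(B\sum_{s_i\le t}(s_i/t)^{\min(n+1,N)/2}2^{-i\sigma/2}\Big).
\]
This geometric sum is dominated by its last term if $\sigma<N$, and by its first term if $\sigma>N$. In the second case, the last assertion of Lemma \ref{l.mom} and dominated convergence give $o(t^{-N/2})$.
\end{proof}

\section{Asymptotic Convergence}

We now prove the three theorems. Unless stated otherwise, $T=0$.

\subsection*{Step 1: Tame Phases}

For $R=0$, global existence under \eqref{small} is due to Alexopoulos and de Rijk \cite{AdR}. We need it in the present variables and with a residual, and it follows quickly from Proposition \ref{p.comp}.

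\begin{proposition}\label{p.tame}
Given $M$, there are $\delta$ and $A$ with the following property. Suppose that $u(0)=u_0(\cdot+\phi_0)+v_0$ satisfies \eqref{small}, and that $\|R(t)\|_{C^3}\le\delta(1+t)^{-2}$. Then $u$ is global and bounded, and it has an $A$-tame phase on $[1,\infty)$. Moreover $\|\gamma(1)-\phi_0\|_\infty\le\eps_*/4$, $\|\gamma_t\|_\infty\le A$, and $u(t)$ is $\eps_*/2$-close to $\gamma(t)$.
\end{proposition}

\begin{proof}
Cut off $f$ outside a large ball; the bounds below show that $u$ never leaves it. For each $y$, compare $u$ with the stationary solution $u_0(\cdot+\phi_0(y))$. Their initial difference is $O(\delta\jb{\theta-y})$. By the finite-time estimates, $u$ stays within $O(\delta)$ of the range of $u_0$ for $t\le1$, and $u(1)$ is $C(M)\delta$-close to $\phi_0$. Lemma \ref{l.phase} gives $\gamma(1)=\phi_0+O(\delta)$, with $q$ and $w$ of size $O(\delta)$ in $C^3$.

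Translate time so that $t=1$ becomes $t_0=\delta^{-1/2}$, and take $N=0$. Then $t^2\|R\|\lesssim1$, and $Y=(h,r)$ satisfies $|Y(t_0)|_{t_0}\le C(M)$. By Lemma \ref{l.lin}, $|e^{(t-t_0)\cA}Y(t_0)|_t\le A_0(M)$.

Consider the maximal interval on which the phase exists, $\|\gamma\|_\infty\le M+1$ and $|Y|_t\le A_0+1$. On this interval, Proposition \ref{p.comp} with $\bar u=u_0$ and $\bar\gamma=0$ gives
\[
|Y(t)-e^{(t-t_0)\cA}Y(t_0)|_t\le C(M)t_0^{-1/4}.
\]
The kernels of $e^{\tau\Lambda}$ and $e^{\tau(a\p_y+\alpha\p_y^2)}$ both have integral one. The first absolute moment of their difference about $-a\tau$ is bounded uniformly in $\tau$, by \eqref{kernel} for $\tau\geq1$ and directly for $\tau\le1$. By the maximum principle for the second semigroup, $e^{\tau\Lambda}h(t_0)$ therefore takes values within $O(\|h_y(t_0)\|_\infty)=O(\delta)$ of $[\inf h(t_0),\sup h(t_0)]$.

For small $\delta$ we conclude that $\|\gamma\|_\infty\le M+\frac12$ and $|Y|_t\le A_0+\frac12$. Also $q$ and $w$ are $O(t_0^{-1/2})$, and $u$ is bounded in $C^4$ by parabolic regularity. By interpolation, $u$ is $\eps_*/2$-close to $\gamma$. Hence the interval is $[t_0,\infty)$. The bound on $\gamma_t$ follows from \eqref{Sbound}. Translating time back preserves tameness, since $t_0\ge1$.
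\end{proof}

We record three consequences.

\emph{(a) Localization.} Suppose that $\phi_0-\phi_\infty\in L^1_N$, and that $\p^j_\theta(u-u_0(\cdot+\phi_\pm))$ lies in $L^1_N(\R_\pm)$ for $j\le3$, locally uniformly in $t\ge1$. By \eqref{FT}, the second condition holds for every $N$-localized exact solution.

The right side of \eqref{defect} lies in $L^1_N$ whenever $\gamma_0-\phi_\infty$ does, because $[\ell,\phi_\infty]u_0'$ decreases rapidly. Apply \eqref{fix} first with $\gamma_0=\phi_0$, and then with $\gamma_0=\gamma(t')$ on successive intervals $[t',t'+\eps']$ of fixed length. It follows that $\gamma-\phi_\infty$, and hence $\p_y^jw$ for $j\le3$, are bounded in $L^1_N$ locally in time. For two such solutions with the same $\phi_\pm$, the quantity $|Y(t)|_t$ is therefore locally bounded. The bounds depend only on $M$, $t$ and the norms in the assumptions.

\emph{(b) Continuous dependence.} Let $R=0$, and let $(\phi_0,v_0)\to(\bar\phi_0,\bar v_0)$ uniformly within the set \eqref{small}. On a bounded time interval, \eqref{fix} with $\gamma_0=\bar\gamma(t)$ gives $\|\Delta\gamma\|_X\lesssim\|u-\bar u\|_X$ as long as $\|\Delta\gamma\|_\infty\le\eps_*$. This condition holds at $t=1$ and persists by continuity. By \eqref{FT}, $|Y(t)|_t\to0$ for $N=0$. The same holds for $N\ge1$ if the difference of the data also tends to zero in $L^1_N$.

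\emph{(c) Mixing and approximate solutions.} Let $u$ be a mixing solution, or let $u=u^J_\bm$ with $J\ge5$. We may restart $u$ at a large time $t_1$ and apply Proposition \ref{p.tame} with $\phi_0=\Phi((\cdot+at_1)/\sqrt{t_1})$. So $u$ has a tame phase on $[2t_1,\infty)$. Statement (a) applies to it if $u$ is $N$-localized or $u=u^J_\bm$. Furthermore, $u^J_\bm(t)$ is $o(1)$-close to $\Phi((\cdot+at)/\sqrt t)$. By Lemma \ref{l.phase} and continuity in time, its phase satisfies
\begin{equation}\label{toPhi}
\big\|\gamma(t)-\Phi\big((\cdot+at)/\sqrt t\big)\big\|_\infty\to0 .
\end{equation}

\subsection*{Step 2: Proof of Theorem \ref{thm2}}

Let $u$ be $N$-localized and mixing, and let $\bar u=u^{N+4}_\bm$. Fix a large $s_0$. The number $\eta$ in \eqref{comp} for the interval $[t,\infty)$ is $O(t^{-N/2})$. By Step 1, Proposition \ref{p.comp} and Lemma \ref{l.lin}, $|Y(t)|_t$ is bounded for $t\ge s_0$. With $s_i=2^is_0$, put
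\begin{equation}\label{Z}
Z_0=Y(s_0),\qquad Z_i=Y(s_i)-e^{(s_i-s_{i-1})\cA}Y(s_{i-1}),\qquad\text{so that}\qquad \sum_{i\le l}e^{(t-s_i)\cA}Z_i=e^{(t-s_l)\cA}Y(s_l).
\end{equation}

Suppose that $|Y(t)|_t=O(t^{-\varsigma/2})$ for some $\varsigma\in[0,N)$, and let $\sigma\in(\varsigma+\frac14,\varsigma+\frac12)$ be a noninteger. Apply \eqref{comp} on each interval $[s_l,s_{l+1}]$. It gives $|Z_i|_{s_i}=O(s_i^{-\sigma/2})$, and shows that on $[s_l,s_{l+1}]$ the sum in \eqref{Z} differs from $Y(t)$ by $O(t^{-\sigma/2})$. Lemma \ref{l.sum} now yields
\begin{equation}\label{improve}
\Big|Y(t)-\sum_{j<\sigma}c_j\cG_j(t)\Big|_t=\begin{cases}O(t^{-\sigma/2})&\text{if }\sigma<N,\\ o(t^{-N/2})&\text{if }\sigma>N.\end{cases}
\end{equation}
If $\sigma<N$ and all $c_j$ vanish, we repeat the argument with $\varsigma=\sigma$. Starting from $\varsigma=0$, we reach one of two conclusions after finitely many steps.

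In the first, $|Y(t)|_t=o(t^{-N/2})$. Then $\|u-\bar u\|_\infty=o(t^{-N/2})$, which is \eqref{expansion}. In the second, $|Y(t)-c\,\cG_n(t)|_t=o(t^{-n/2})$ for some $n\le N$ and $c\ne0$. Then \eqref{back}, \eqref{kernel} and \eqref{toPhi} give
\begin{equation}\label{lead}
u-\bar u=c\,t^{-n/2}V_n+o(t^{-n/2}).
\end{equation}
In this case replace $m_n$ by $m_n+c$. By \eqref{vary}, the new difference is $o(t^{-n/2})$, so the second conclusion can recur only with a larger $n$. After at most $N$ changes we arrive at \eqref{expansion}. Uniqueness of the constants follows from \eqref{vary}. \qed

\subsection*{Step 3: Proof of Theorem \ref{thm1}}

Take $\delta$ from Proposition \ref{p.tame}, and first assume the $L^1$ bound. Let $N=1$ and $\bar u=u^5_{\mathbf 0}$. By Step 1, both solutions have tame phases for $t\ge s_0(M)$, and $|Y(s_0)|_{s_0}\le C(M,M')$. Only these facts were used to derive \eqref{improve}. We run that argument with $\sigma=\frac25,\frac45,\frac65$, keeping the constants of Lemma \ref{l.sum}. This gives $|Y(t)|_t\le C(M,M')t^{-1/2}$. In particular, \eqref{toPhi} holds for the phase of $u$, and $\|u-\bar u\|_\infty\le C(M,M')t^{-1/2}$.

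Since $\p_\tau W_1=-\mu\Phi'u_0'$, we obtain \eqref{sharp} for $t\ge s_0$. For $1\le t\le s_0$ it holds because $u$ is bounded. The first statement in \eqref{limit} follows as for $\|V_n\|_\infty$ above, and the second follows by Taylor's formula.

General data satisfying \eqref{data} and \eqref{small} are uniform limits of data satisfying \eqref{small} for which $\phi_0-\phi_\infty$ and $v_0$ have compact support. The solutions with the latter data mix. By Step 1(b) and Proposition \ref{p.comp} with $N=0$, they converge to $u$ uniformly in $x$ and $t$. Hence $u$ mixes. \qed

\subsection*{Step 4: Proof of Theorem \ref{thm3}}

Fix $M>|\phi_\pm|$, and decrease $\delta$ so that $\delta\le\eps$. Write $m_j(u)$ for the constants of Theorem \ref{thm2}. We first change one of them.

\begin{lemma}\label{l.bump}
Let $\bar\phi_0$ be smooth, equal to $\phi_\infty$ outside a compact set, and satisfy \eqref{small} with $v_0=0$. Let $\bar u$ be its solution, and let $n\ge1$ and $c\in\R$. There are a compact subset $\mathcal Z$ of an $n$-dimensional subspace of $C_c^\infty(1,2)$ and a constant $C$ with the following property. For every large $\rho$ there is $\zeta\in\mathcal Z$ such that the solution $u$ with initial phase $\bar\phi_0+\rho^{-n}\zeta(\cdot/\rho)$ satisfies
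\[
m_j(u)=m_j(\bar u)\ \ (j<n),\qquad m_n(u)=m_n(\bar u)+c,\qquad \|u(t)-\bar u(t)\|_\infty\le C(t+\rho^2)^{-n/2}\ \ (t\ge0).
\]
\end{lemma}

\begin{proof}
Let $N=n+1$. Define $\mathcal M(\zeta)\in\R^n$ by $e^{b\phi_+}\hat\zeta(\xi)=\sum_{j\le n}\mathcal M_j(\zeta)(i\xi)^{j-1}+O(\xi^n)$. Choose an $n$-dimensional subspace on which $\mathcal M$ is bijective. In it let $\mathcal Z=\{|\mathcal M(\zeta)-\mathbf c|\le1\}$, where $\mathbf c=(0,\dots,0,c)$. Put $\varphi=\rho^{-n}\zeta(\cdot/\rho)$. For large $\rho$ the perturbed data satisfy \eqref{small}. All estimates below are uniform in $\zeta\in\mathcal Z$, and $o(1)$ refers to $\rho\to\infty$.

\emph{Times up to $\rho^2$.} Take $T=\rho^2$ and fix $t_0\ge t_*$. For large $\rho$ we have $u(0,\theta)=\bar u(0,\theta+\varphi(\theta))$. The function $\bar u(t,\theta+\varphi(\theta))$ solves \eqref{co} with a residual that is supported in $[\rho,2\rho]$ and is $O(\rho^{-n-1})$ with all derivatives. By \eqref{FT}, for $1\le t\le t_0$ it differs from $u$ by $O(\rho^{-n-1})$ in $X_t$, with three derivatives. Consequently
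\[
\cP_u(\bar\gamma+\varphi)-(\bar\gamma+\varphi)=\ell\big[u(\cdot-\bar\gamma-\varphi)-\bar u(\cdot-\bar\gamma)\big]+[\ell,\varphi]u_0'=O(\rho^{-n-1})\quad\text{in }X_t .
\]
As in Step 1(b), estimate \eqref{fix} gives $\Delta\gamma=\varphi+O(\rho^{-n-1})$. Hence $\Delta q$, $\Delta w$ and $\Delta r$ are $O(\rho^{-n-1})$ in $X_t$, with three derivatives.

As $y\to\infty$, the function $\bar\gamma(t_0,y)$ tends to $\phi_+$ and its derivatives tend to zero. Therefore $|Y(t_0)-(e^{b\phi_+}\varphi,0)|_{t_0}=o(\rho^{-n})$. For large $\rho$ we also have $|(\varphi,0)|_{t_0}\le C\rho^{-n}$, with $C$ independent of $t_0$. Proposition \ref{p.comp} gives
\begin{equation}\label{early}
\big|Y(t)-e^{(t-t_0)\cA}(e^{b\phi_+}\varphi,0)\big|_t\le\big(Ct_0^{-1/4}+o(1)\big)\rho^{-n},\qquad t\ge t_0 .
\end{equation}
Taking $t_0=t_*$, and using the finite-time estimates for $t\le t_*$, we get $\|u-\bar u\|_\infty\le C\rho^{-n}$ for $t\le\rho^2$.

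At $s_0:=\rho^2$, the norms with $T=\rho^2$ and $T=0$ are uniformly equivalent. We use $T=0$ from now on. By \eqref{early} and \eqref{cj}, and because $t_0$ is arbitrary,
\begin{equation}\label{start}
|Y(s_0)|_{s_0}\le C\rho^{-n},\qquad \rho^{n-j}c_j(s_0,Y(s_0))=\mathcal M_j(\zeta)+o(1)\quad(j\le n).
\end{equation}

\emph{Choice of $\zeta$.} Define $Z_i$ by \eqref{Z}, and let $\sigma=n+\frac14$. Put $\tilde Z_0=Z_0$. For $i\ge1$, let $\tilde Z_i$ be the radial retraction of $Z_i$ onto the ball $\{|Z|_{s_i}\le s_i^{-\sigma/2}\}$. Set
\[
\mathcal T_j(\zeta)=\rho^{n-j}\sum_{i\ge0}c_j(s_i,\tilde Z_i),\qquad j\le n .
\]
By \eqref{cj}, the series converges uniformly, and the terms with $i\ge1$ contribute $O(\rho^{-1/4})$. So $\mathcal T$ is continuous by Step 1(b), and $\mathcal T=\mathcal M+o(1)$ by \eqref{start}. For large $\rho$, the map $\zeta\mapsto\mathcal M^{-1}(\mathbf c+\mathcal M(\zeta)-\mathcal T(\zeta))$ sends $\mathcal Z$ into itself. Brouwer's theorem gives $\zeta\in\mathcal Z$ with $\mathcal T(\zeta)=\mathbf c$.

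\emph{Times after $\rho^2$.} For this $\zeta$, Lemma \ref{l.sum} gives
\begin{equation}\label{late}
\Big|\sum_{s_i\le t}e^{(t-s_i)\cA}\tilde Z_i-c\,\cG_n(t)\Big|_t\le C\rho^{-n}(\rho^2/t)^{\sigma/2}\le Ct^{-n/2},\qquad t\ge\rho^2 .
\end{equation}
Suppose that $\tilde Z_i=Z_i$ for $i\le l$. Then $|Y(s_l)|_{s_l}\le Cs_l^{-n/2}$ by \eqref{Z} and \eqref{late}. By \eqref{comp}, $|Z_{l+1}|_{s_{l+1}}\le Cs_l^{-n/2-1/4}$, with $C$ independent of $l$ and $\rho$. For large $\rho$ this is less than $s_{l+1}^{-\sigma/2}$, so $\tilde Z_{l+1}=Z_{l+1}$.

By induction, no $Z_i$ is altered. Now \eqref{comp} and \eqref{late} give $|Y(t)|_t\le Ct^{-n/2}$ for $t\ge\rho^2$, and $t^{n/2}|Y(t)-c\,\cG_n(t)|_t\to0$ as $t\to\infty$. By Step 3, the phase of $\bar u$ satisfies \eqref{toPhi}, so \eqref{lead} holds. Comparing it with \eqref{expansion} and \eqref{vary} identifies the constants $m_j(u)$.
\end{proof}

To prove the theorem, start from any smooth phase $\phi^{(0)}$ as in Lemma \ref{l.bump}, with solution $u^{(0)}$. Apply the lemma successively for $n=1,2,\dots$, with $c=m_n-m_n(u^{(n-1)})$. This produces phases $\phi^{(n)}=\phi^{(n-1)}+\varphi_n$, whose solutions satisfy $m_j(u^{(n)})=m_j$ for $j\le n$. At each stage take $\rho$ so large that
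\[
\max_{j\le n}\big\|\jb x^{n-1}\p_x^j\varphi_n\big\|_\infty\le2^{-n}\eps',\qquad \|u^{(n)}(t)-u^{(n-1)}(t)\|_\infty\le2^{-n}(1+t)^{-n/2+1/4}.
\]
Here $\eps'>0$ is less than the margins by which $\phi^{(0)}$ satisfies \eqref{small}.

The limit $\phi_0=\phi^{(0)}+\sum_n\varphi_n$ satisfies \eqref{small}, has limits $\phi_\pm$, and has $\phi_0'\in\cS$. Its solution $u$ mixes and is $N$-localized for every $N$. By the finite-time estimates $u=\lim u^{(n)}$, so $\|u-u^{(N)}\|_\infty\le(1+t)^{-N/2-1/4}$. Hence $u$ satisfies \eqref{expansion} with the prescribed constants for every $N$. \qed

\section{Discussion and Outlook}

The Burgers equation predicts the shape of the mixing front, but not its position to bounded accuracy. The terms of weight three in the phase equation move the front with speed $\mu/t$, which is not integrable in time. For small offsets, \eqref{mu} gives $\mu\sim\Gamma\phi_d^2/(4\sqrt3\,\pi\alpha)$, and this formula is exact when $\beta=0$. When $\beta\ne0$, the drift coefficient tends to a finite limit as $|\phi_d|\to\infty$.

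Theorem \ref{thm2} assumes that the solution mixes, and some such assumption is necessary. Let $v_0=0$, and let $\phi_0$ rise from $0$ to $2\pi$ on an interval of length $\eps$. The data then differ from $u_0(k_0x)$ by a bounded function with $L^1$ norm $O(\eps)$. By the finite-time estimates, the difference at $t=1$ is $O(\eps)$ in $L^\infty$. For small $\eps$, Theorem \ref{thm1} shows that the solution converges to the unmodulated wave train, so the offset is lost in a phase slip.

Our threshold $\delta$ in Theorem \ref{thm1} depends on $M$, as in \cite{AdR}, and we have not treated offsets in the wavenumber. The constants $m_n$ are obtained as limits, and we have no closed formula for them in terms of the data. We also do not know whether two solutions with exponentially decaying tails and the same sequence $(m_n)$ approach each other exponentially fast. Theorem \ref{thm2} shows only that they do so faster than every power of $t$.

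\end{document}
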